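\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmspecial}{Theorem}
\newtheorem{corspecial}[thmspecial]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

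\newcommand{\Case}[1]{\smallskip\noindent\textbf{Case #1.}}
\newcommand{\Step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title[A dichotomy for Out of a Coxeter group]{Every finitely generated Coxeter group has a large or virtually abelian outer automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the outer automorphism group of a finitely generated Coxeter group $W$ is either large or virtually abelian, extending a theorem of Sale and Susse from the right-angled case. Whether $\Out(W)$ is finite, infinite and virtually abelian, or large is determined by the centralisers of the edge groups in certain splittings of $W$ that are visible in its defining graph. We also prove that $\Aut(W)$ is large unless $W$ is virtually abelian, which settles a conjecture of Valette. It follows that neither $\Out(W)$ nor $\Aut(W)$ can be an infinite group with property (T).
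\end{abstract}

\maketitle

Let $\Gamma$ be a finite simplicial graph with vertex set $S$, in which each edge $\{s,t\}$ carries an integer label $m_{st}\geq 2$. The Coxeter group $W$ defined by $\Gamma$ is generated by $S$, subject to the relations $s^2=1$ for each vertex and $(st)^{m_{st}}=1$ for each edge. It is right-angled if every label is $2$. A group is \emph{large} if one of its finite index subgroups maps onto a non-abelian free group. Coxeter groups, and all their subgroups, are either large or virtually abelian \cite{MV,NV}. In this paper we establish the same alternative for their automorphism groups and outer automorphism groups.

For right-angled groups the picture is complete. Gutierrez, Piggott, and Ruane \cite{GPR} proved that $\Out(W)$ is infinite exactly when $\Gamma$ contains a configuration called a SIL. Sale and Susse \cite{SS} proved that $\Out(W)$ is large if $\Gamma$ contains one of two refinements of a SIL, called a STIL and an FSIL, and is virtually abelian otherwise. They also treated graph products of abelian groups \cite{SS,SS2}, a direction we do not pursue.

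For arbitrary labels, $\Out(W)$ is known to be finite when $\Gamma$ is complete \cite{HRT}, and more generally when $W$ is twist-rigid \cite{CP}. Explicit descriptions are available in special cases, for instance in rank four \cite{MNP}. Recently Fioravanti \cite{Fio} proved M\"uhlherr's Twist Conjecture, and deduced that $\Aut(W)$ is always finitely generated.

Our criterion uses two kinds of splitting of $W$. Write $W_V$ for the subgroup generated by $V\subseteq S$. A \emph{separation} of $\Gamma$ gives a splitting $W=W_{V_1}\ast_{W_C}W_{V_2}$, and its \emph{multiplier group} is the centraliser of $W_C$ in $W_{V_1}$. A \emph{double separation} gives a splitting $W=W_{V_1}\ast_{W_C}W_{V_2}\ast_{W_{C'}}W_{V_3}$ in which $W_C$ and $W_{C'}$ are conjugate, and its multiplier group is the centraliser of $W_C$ in $W$. Precise definitions are in Section~\ref{sec:separations}. There are finitely many such splittings, and their multiplier groups can be computed from $\Gamma$ using \cite{BH99}.

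\begin{thmspecial}\label{thm:main}
For a finitely generated Coxeter group $W$ with defining graph $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Out(W)$ is large;
\item $\Out(W)$ is not virtually abelian;
\item $\Gamma$ has a separation or a double separation whose multiplier group is not virtually abelian.
\end{enumerate}
\end{thmspecial}

When $W$ is right-angled this is \cite[Theorem 1]{SS}; see Remark~\ref{rem:racg}. The same splittings detect finiteness.

\begin{thmspecial}\label{thm:finite}
The group $\Out(W)$ is finite if and only if every separation and every double separation of $\Gamma$ has finite multiplier group.
\end{thmspecial}

The large quotients in \cite{SS} are obtained by killing all but three or four generators of $W$. This is not possible in general. For example, let $\Gamma$ be a complete graph on four vertices with one pendant edge attached, and let every label be $3$. All the generators are conjugate, so killing one of them kills $W$. However, by \cite{Brink}, the centraliser of the cut vertex in the subgroup generated by the complete graph contains a free group of rank three. So $\Out(W)$ is large by Theorem~\ref{thm:main}. Our main source of large quotients is instead to kill high powers of elements of infinite order.

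That method applies to $\Aut(W)$ as well. Valette conjectured that the automorphism group of every infinite Coxeter group virtually maps onto an infinite Coxeter group \cite[Conjecture 1.1]{Var}. This was proved for right-angled groups by Genevois and Varghese \cite{GV}, and for even Coxeter groups and several other families by Varghese \cite{Var}.

\begin{thmspecial}\label{thm:aut}
Let $W$ be a finitely generated Coxeter group. If $W$ is virtually abelian then so is $\Aut(W)$, and otherwise $\Aut(W)$ is large.

If $W$ is infinite, then a finite index subgroup of $\Aut(W)$ maps onto an infinite Coxeter group.
\end{thmspecial}

A group with Kazhdan's property (T) has no finite index subgroup mapping onto $\Z$. We therefore obtain the following, whose second statement is \cite[Conjecture 1.3]{Var}.

\begin{corspecial}
Let $W$ be a finitely generated Coxeter group. Then $\Out(W)$ has property (T) if and only if it is finite, and $\Aut(W)$ has property (T) if and only if $W$ is finite.
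\end{corspecial}

The proofs are by induction over the parabolic subgroups whose conjugacy classes are virtually preserved by $\Aut(W)$, in the spirit of the work of Day and Wade on right-angled Artin groups \cite{DW}. We split these subgroups using an argument of Mihalik and Tschantz \cite{MT}. Closely related decompositions, and the problem of extending twists from a parabolic subgroup to $W$, are central to \cite{Fio}. We do not use the Twist Conjecture or any other result of that paper.

\medskip
Section~\ref{sec:prelims} collects background and definitions. In Section~\ref{sec:stable} we describe the subgroups over which the induction runs. Sections~\ref{sec:vab} and~\ref{sec:large} treat the two possible outcomes of the inductive step. Section~\ref{sec:criterion} relates these outcomes to $\Gamma$ and proves Theorems~\ref{thm:main} and~\ref{thm:finite}. Theorem~\ref{thm:aut} is proved in Section~\ref{sec:aut}.

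\section{Preliminaries}\label{sec:prelims}

\subsection{Conventions}
All Coxeter groups are finitely generated. We write $\ad(g)$ for the map $x\mapsto gxg^{-1}$, and $Z_G(H)$, $N_G(H)$, $Z(G)$ for centralisers, normalisers and centres. Groups act on simplicial trees without inversions, and a subgroup is \emph{elliptic} if it fixes a vertex. For $V\subseteq S$, the set of elements of $S\setminus V$ commuting with all of $V$ is denoted by $V^\perp$.

We use two elementary facts without comment. A group that maps with finite kernel into a finitely generated virtually abelian group is itself finitely generated and virtually abelian. The quotient of a large group by a finite normal subgroup is large.

\subsection{Parabolic subgroups, roots, and walls}
A \emph{reflection} is a conjugate of an element of $S$. A \emph{parabolic subgroup} is a conjugate of some $W_V$, and its \emph{rank} is $|V|$. A parabolic subgroup $H$ is the direct product $H_\infty\times H_f$, where $H_\infty$ is the product of its infinite irreducible components and $H_f$ is finite. An isomorphism between parabolic subgroups that matches up their reflections respects this decomposition. We define $V_\infty\subseteq V$ by $W_{V_\infty}=(W_V)_\infty$.

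The following facts are standard. See \cite{Davis} in general, \cite{Deo} and \cite[Section 3.1]{Kra} for (C1) and (C2), and \cite{BH99} for (C3).

\begin{enumerate}[(C1)]
\item Intersections of parabolic subgroups are parabolic, so every subset $X$ lies in a smallest parabolic subgroup $\Pc(X)$. A parabolic subgroup properly contained in $W_V$ is a parabolic subgroup of $W_V$, of smaller rank. A parabolic subgroup containing $W_C$ is generated by a conjugate of a subset of $S$ that contains $C$. Finite subgroups lie in finite parabolic subgroups, and so form finitely many conjugacy classes.
\item If $J=J_\infty$, then $Z_W(W_J)=W_{J^\perp}$ and $N_W(W_J)=W_J\times W_{J^\perp}$, and $W_J$ is conjugate into $W_V$ only if $J\subseteq V$. In particular, Coxeter groups have finite centre.
\item If $H$ is parabolic, then $N_W(H)$ is finitely generated, $H$ has a complement in $N_W(H)$, and $HZ_W(H)$ has finite index in $N_W(H)$.
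\item $W$ is residually finite and virtually torsion-free. Each subgroup of $W$ either contains the free group $F_2$ or is finitely generated and virtually abelian.
\end{enumerate}

The geometric representation of $W$ has a basis $\Pi=\{\alpha_s:s\in S\}$ and an invariant symmetric bilinear form $\alpha_s\cdot\alpha_t=-\cos(\pi/m_{st})$. Here $m_{ss}=1$, and $m_{st}=\infty$ if $s,t$ are distinct and not adjacent. Let $\Phi=W\Pi$ be the root system, and $\alpha_t$ the positive root of a reflection $t$. We have $t\in W_V$ if and only if $\alpha_t$ belongs to the set $\Phi_V$ of roots in the span of $\{\alpha_v:v\in V\}$.

An element of $W$ makes only finitely many positive roots negative. If $\alpha,\beta$ are positive roots with $\alpha\cdot\beta\leq-1$, then infinitely many roots are positive combinations of them, so no element of $W$ makes both negative.

Give $W$ the word metric $d$. A reflection $t$ \emph{separates} $x,y\in W$ if $x^{-1}\alpha_t$ and $y^{-1}\alpha_t$ have opposite signs, and $d(x,y)$ is the number of such reflections. The \emph{wall} of $t$ is
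$$M_t=\{w\in W: w^{-1}tw\in S\}.$$
Two distinct reflections $r,t$ \emph{cross} if $rt$ has finite order, or equivalently if $|\alpha_r\cdot\alpha_t|<1$.

\begin{enumerate}[(W1)]
\item Crossing pairs $(r,t)$ form finitely many conjugacy classes. Hence $\alpha_r\cdot\alpha_t$ takes finitely many values on such pairs, and $d(M_r,M_t)$ is bounded. If $t\neq r$ separates two points of $M_r$, then $t$ crosses $r$.
\item For $V\subseteq S$, write $w=\pi(w)u$, where $\pi(w)\in W_V$ and $u$ is the shortest element of $W_Vw$. The projection $\pi\colon W\to W_V$ is $W_V$-equivariant and $1$-Lipschitz. The reflections separating $1$ from $\pi(w)$ are those reflections of $W_V$ that separate $1$ from $w$.
\item (Fu \cite{Fu}.) For each $n$, there are only finitely many reflections $t$ such that at most $n$ reflections separate $1$ from every point of $M_t$.
\end{enumerate}
Fu states (W3) as the finiteness of the set of positive roots dominating a given number of positive roots. The case $n=0$ is due to Brink and Howlett \cite{BH93}.

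Howlett, Rowley, and Taylor \cite{HRT} proved that if $W$ is irreducible, then every base of the root system $\Phi$ has the form $\pm w\Pi$ with $w\in W$. Their argument for complete graphs gives the following.

\begin{lem}\label{lem:pairs}
The automorphisms of $W$ that agree with an inner automorphism on each subgroup $\langle s,t\rangle$, for $s,t\in S$, represent finitely many elements of $\Out(W)$.
\end{lem}

\begin{proof}
Such an automorphism $\phi$ permutes the reflections. Since $\phi(S)$ generates $W$, the roots $\alpha_{\phi(s)}$ form a basis. Their Gram matrix has entries $\pm\alpha_s\cdot\alpha_t$, so there are finitely many possibilities for it. If $\phi$ and $\psi$ give the same matrix, then $\alpha_{\phi(s)}\mapsto\alpha_{\psi(s)}$ defines a linear isometry that induces $\psi\phi^{-1}$ by conjugation. This isometry preserves $\Phi$, so takes $\Pi$ to a base of $\Phi$. Applying the theorem above to each irreducible component shows that $\psi\phi^{-1}(S)$ is conjugate to $S$. This leaves finitely many possibilities for the outer class of $\psi\phi^{-1}$.
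\end{proof}

\subsection{Separations and double separations}\label{sec:separations}

\begin{defn}
A \emph{uniform decomposition} of $V\subseteq S$ is a tree with vertices $1,\dots,n$, where $n\geq2$, together with \emph{vertex sets} $V_1,\dots,V_n\subseteq V$ such that:
\begin{itemize}
\item for each $s\in V$, the set $\{i:s\in V_i\}$ spans a non-empty subtree;
\item any two elements of $V$ that are adjacent in $\Gamma$ lie in a common $V_i$;
\item for each edge $e=\{i,j\}$, the \emph{edge set} $C_e=V_i\cap V_j$ is a proper subset of both $V_i$ and $V_j$;
\item the subgroups $W_{C_e}$ are all conjugate in $W_V$.
\end{itemize}
\end{defn}

\begin{defn}
A \emph{separation} of $\Gamma$ is a uniform decomposition $(V_1,V_2)$ of $S$ with $n=2$, regarded as an ordered pair. Its \emph{multiplier group} is $Z_{W_{V_1}}(W_{V_1\cap V_2})$.

A \emph{double separation} of $\Gamma$ is a uniform decomposition of $S$ with $n=3$. Its \emph{multiplier group} is $Z_W(W_{C_e})$, which up to conjugacy does not depend on the edge $e$.
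\end{defn}

A uniform decomposition of $S$ with $n\geq 3$ gives a double separation: collapse all but two edges, and take unions of the corresponding vertex sets.

\begin{rem}\label{rem:racg}
Suppose $W$ is right-angled. Then all edge sets of a uniform decomposition equal one set $C$. The multiplier group fails to be virtually abelian exactly when it contains three vertices $x_1,x_2,x_3\in C^\perp$ spanning at most one edge. If some $V_i\setminus C$ contains none of them, they form a STIL with any vertex of $V_i\setminus C$. Otherwise $n=3$ and they form an FSIL. Conversely, cutting $\Gamma$ along the common link of $x_1,x_2,x_3$ turns a STIL into such a separation, and an FSIL into such a double separation.
\end{rem}

A uniform decomposition of $V$ expresses $P=W_V$ as a tree of groups. Its Bass--Serre tree $T$ has a fundamental domain with vertices $v_1,\dots,v_n$, whose stabilisers are the groups $W_{V_i}$. By comparing ranks, no vertex stabiliser fixes an edge. So the vertex stabilisers are the maximal elliptic subgroups, and each fixes only one vertex.

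\begin{lem}\label{lem:star}
Take a uniform decomposition of $V$ and an edge set $C$. Put $P=W_V$, $H=W_C$ and $N=N_P(H)$. Then $T$ has a fundamental domain that is a subtree all of whose edges have stabiliser $H$. Its vertex stabilisers $P_1,\dots,P_n$ have the following properties.
\begin{enumerate}
\item $P$ is the free product of the groups $P_i$ amalgamated along $H$.
\item $N/H=G_1\ast\dots\ast G_n$, where $G_i=N_{P_i}(H)/H$.
\item Each $P$-conjugate of $P_i$ that contains $H$ is an $N$-conjugate of $P_i$.
\item However the $P_i$ are ordered, $R_j=\langle P_1,\dots,P_j\rangle$ is a Coxeter group, and the splitting $R_{j+1}=R_j\ast_HP_{j+1}$ comes from a separation of a defining graph of $R_{j+1}$, with edge set $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T^H$ be the subtree fixed by $H$. By (C1), each of its edges has stabiliser exactly $H$. Hence each $P$-orbit of edges meets $T^H$ in a single $N$-orbit. The graph $T^H/N$ is connected, has $n-1$ edges, and maps onto $T/P$, which has $n$ vertices. This map is therefore an isomorphism. A lift of $T^H/N$ to $T^H$ is a fundamental domain both for $P$ on $T$ and for $N$ on $T^H$, which gives (1)--(3). By (C1), each $P_i$ has a Coxeter generating set containing $C$, and (4) follows.
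\end{proof}

In this situation, let $I\subseteq\{1,\dots,n\}$ and let $z\in\langle P_i:i\in I\rangle$ centralise $H$. There is an automorphism of $P$ that is $\ad(z)$ on $P_i$ for $i\in I$ and the identity on the other $P_i$. We call it a \emph{twist}.

\section{Stable subgroups}\label{sec:stable}

Let $\cA\leq\Aut(W)$ be the group of automorphisms that preserve the set of reflections. It has finite index, by (C1). We call $V\subseteq S$ \emph{stable} if the conjugacy class of $W_V$ has finite $\cA$-orbit. The set $S$ is stable.

Throughout this section $V$ is stable and $P=W_V$. Let $\cA_V\leq\Aut(P)$ consist of the restrictions of the elements of $\cA$ that preserve $P$, and let $O_V$ be its image in $\Out(P)$.

A subset $U\subseteq V$ is stable if and only if the $P$-conjugacy class of $W_U$ has finite $\cA_V$-orbit. One direction holds because the stabiliser of $P$ in $\cA$ has finite index image in $\Out(W)$. The other holds because the conjugates of $W_U$ lying in $P$ form finitely many $P$-conjugacy classes. Let $\cG_V$ consist of the elements of $\cA_V$ that preserve the $P$-conjugacy class of $W_U$ for every stable $U\subseteq V$, and that agree with an inner automorphism on each finite subgroup of $P$. This is a finite index subgroup of $\cA_V$ containing $\Inn(P)$.

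Subsets $U_1,U_2\subseteq V$ form a \emph{stable pair in $V$} if the pair $(W_{U_1},W_{U_2})$ has finite $\cA_V$-orbit up to simultaneous conjugation in $P$. In this case $U_1$, $U_2$ and $U_1\cup U_2$ are stable.

The purpose of this section is to prove the following structure theorem.

\begin{thm}\label{thm:structure}
For every stable set $V$, one of the following holds.
\begin{enumerate}
\item Any two distinct elements of $V$ are adjacent in $\Gamma$ or lie in a proper stable subset of $V$. Moreover, either $V$ is a clique of $\Gamma$, or $V=U_1\cup U_2$ for a stable pair in $V$ of proper subsets.
\item $V$ has a uniform decomposition with $n=2$, whose vertex and edge sets are stable.
\item $V$ has a uniform decomposition with $n\geq3$, whose vertex sets $V_i$ and edge sets $C_e$ are stable. Moreover, $S$ has a uniform decomposition over the same tree, with edge sets $C_e\cup V^\perp$ and with vertex sets $S_i$ satisfying $S_i\cap V=V_i$.
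\end{enumerate}
\end{thm}

We first construct an invariant decomposition of $V$. The obstruction to extending it to $S$ is a path in $\Gamma$ that leaves $V$ and returns to it. By projecting walls to $P$, we show that such a path produces stable pairs, and that these force $n=2$.

\subsection{An invariant decomposition}
Given a collection $\cE$ of proper stable subsets of $V$, let $\Delta(\cE)$ be the graph on $V$ in which two vertices are joined if they are adjacent in $\Gamma$ or lie in a common member of $\cE$. The next proof adapts the method of \cite{MT}; compare the shrubs of \cite{Fio}.

\begin{prop}\label{prop:tree}
Suppose $V$ is not a clique of $\Gamma$, and let $\cE$ be maximal such that $\Delta=\Delta(\cE)$ is not complete.

Then $V$ has a uniform decomposition whose vertex and edge sets belong to $\cE$, such that two vertices are adjacent in $\Delta$ if and only if they lie in a common vertex set.
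\end{prop}

\begin{proof}
Let $k\geq0$ be the least size of a set of vertices whose removal leaves $\Delta$ disconnected. Call an action of $P$ on a tree \emph{admissible} if each edge stabiliser is generated by $k$ reflections and $W_U$ is elliptic for each $U\in\cE$. For $\phi\in\cG_V$, let $T^\phi$ denote the tree $T$ with the action precomposed by $\phi^{-1}$. Its stabilisers are the images under $\phi$ of those of $T$, and it is admissible if $T$ is. We claim:

\smallskip
$(\ast)$ \emph{Suppose $a,b\in V$ have disjoint fixed subtrees in an admissible tree, and $e$ is an edge on the segment between these subtrees. Then the stabiliser of $e$ is $W_{C'}$, where $C'$ has size $k$ and separates $a$ from $b$ in $\Delta$.}
\smallskip

Let $C'$ be the set of elements of $V$ fixing $e$. The fixed subtree of any other element of $V$ lies on one side of $e$, and vertices adjacent in $\Delta$ have intersecting fixed subtrees. So $C'$ separates $a$ from $b$, and $|C'|\geq k$. The roots $\alpha_c$, for $c\in C'$, lie in the span of the roots of $k$ reflections generating the stabiliser of $e$. Hence $|C'|=k$ and the two spans agree. These $k$ reflections then lie in $W_{C'}$, which proves $(\ast)$.

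Let $C$ be any separating set of $\Delta$ of size $k$. It gives a one-edge splitting of $P$ over $W_C$, whose tree $T_C$ is admissible. For $\phi\in\cG_V$, the group $P$ fixes no vertex of $T_C^\phi$, so by the Helly property two elements of $V$ have disjoint fixed subtrees there. By $(\ast)$, $\phi(W_C)$ is parabolic. There are finitely many conjugacy classes of parabolic subgroups, so $C$ is stable. As $C$ still separates $\Delta(\cE\cup\{C\})$, maximality gives $C\in\cE$. In particular $C$ is a clique of $\Delta$.

Fix such a set $C$. Consider the uniform decompositions of $V$ with edge groups conjugate to $W_C$, in which every edge of $\Delta$ lies in a vertex set. They exist, and have at most $|V|$ vertex sets. Choose one with as many as possible, and let $T$ be its tree, which is admissible. Each edge set separates $\Delta$ and has size $k$, so belongs to $\cE$.

Suppose $W_{V_i}$ is not elliptic in $T^\phi$, for some $i$ and some $\phi\in\cG_V$. By $(\ast)$, some $a,b\in V_i$ are separated in $\Delta$ by a set $C'$ of size $k$, with $W_{C'}$ conjugate to $\phi(W_C)$ and hence to $W_C$. Since the edge sets are cliques, deleting the vertices outside $V_i$ from a path from $a$ to $b$ leaves a path. So $C'\cap V_i$ also separates $a$ from $b$, and therefore $C'\subseteq V_i$. Write $V_i=V'\cup V''$, where $V'\cap V''=C'$, $a\in V'$, $b\in V''$, and no edge of $\Delta$ joins $V'\setminus C'$ to $V''\setminus C'$. Each edge set at $i$ is a clique of size $k$, so is a proper subset of $V'$ or of $V''$. We can thus split the vertex $i$ in two, contrary to our choice.

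It follows that $\cG_V$ preserves the family of elliptic subgroups of $T$, and so permutes the vertex stabilisers. Each $V_i$ is therefore stable, and belongs to $\cE$ by maximality.
\end{proof}

\begin{rem}\label{rem:action}
The group $\cG_V$ acts on the vertices of this tree $T$, where $\phi v$ is the vertex stabilised by the image under $\phi$ of the stabiliser of $v$. The action preserves each $P$-orbit, and satisfies $\ad(g)v=gv$ and $\phi(gv)=\phi(g)\phi v$. Since there are finitely many orbits of edges, each $\phi$ acts as a bi-Lipschitz bijection.
\end{rem}

\subsection{Projecting walls}
The next two lemmas hold for any subset $V\subseteq S$, stable or not.

\begin{lem}\label{lem:ramsey}
There is a constant $\kappa$, depending only on $\Gamma$, with the following property. Let $w\in W$, and let $\alpha$ be a root with $\alpha\cdot\alpha_v\leq0$ for all $v\in V$. Then at most $\kappa$ positive roots $\beta\in\Phi_V$ satisfy $w^{-1}\beta<0$ and $-1<\alpha\cdot\beta<0$.
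\end{lem}

\begin{proof}
Let $\beta_0\neq\beta_1$ be two such roots with $\alpha\cdot\beta_0=\alpha\cdot\beta_1=c$, and put $x=\beta_0\cdot\beta_1$. We claim $|x|<1$. As $w^{-1}$ makes both roots negative, $x>-1$.

Suppose $x\geq1$. Define $\beta_j$ for all $j\in\Z$ by $\beta_{j+1}+\beta_{j-1}=2x\beta_j$. These are pairwise distinct roots in $\Phi_V$: consecutive terms have product $x$, and the reflection in $\beta_j$ sends $\beta_{j-1}$ to $-\beta_{j+1}$. The recursion gives $\alpha\cdot\beta_j\leq c<0$ for all $j$, so every $\beta_j$ is positive. But the reflection in $\beta_0$ sends $\beta_j$ to $-\beta_{-j}$, and so makes infinitely many positive roots negative. This contradiction proves the claim.

By (W1) there are finitely many possible values of $c$ and of $x$. If $m$ roots have all pairwise products equal to some $x\neq1$, then their Gram matrix has rank at least $m-1$, so $m\leq|S|+1$. Ramsey's theorem now gives the bound.
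\end{proof}

\begin{lem}\label{lem:projection}
Let $r$ be a reflection not in $P=W_V$. There are $p\in P$ and $Y\subseteq V$ such that $Z_P(r)=pW_Yp^{-1}$ and $\pi(M_r)$ lies in the $\kappa$-neighbourhood of $pW_Y$. If $r\in S$, then $Z_P(r)=W_{V\cap\{r\}^\perp}$.
\end{lem}

\begin{proof}
All roots in $P\alpha_r$ are positive. After conjugating $r$ by an element of $P$, we may assume that $\alpha=\alpha_r$ has least depth in this orbit, so that $\alpha\cdot\alpha_v\leq0$ for all $v\in V$ \cite[Lemma 1.7]{BH93}. If $r\in S$, no conjugation is needed. Let $Y=\{v\in V:\alpha\cdot\alpha_v=0\}$. The functional $\beta\mapsto-\alpha\cdot\beta$ lies in the closed fundamental chamber of the Tits cone of $P$, so its stabiliser in $P$ is $W_Y$. Since $Z_P(r)$ is the stabiliser of $\alpha$ in $P$, and $W_Y$ fixes $\alpha$, we get $Z_P(r)=W_Y$.

Let $w\in M_r$. Translating by $W_Y$, we may assume that $\pi(w)$ is the shortest element of $W_Y\pi(w)$. Replacing $w$ by $rw$ does not change $\pi(w)$, so we may also assume $w^{-1}\alpha<0$. The length of $\pi(w)$ is the number of positive roots $\beta\in\Phi_V$ with $w^{-1}\beta<0$. No such root lies in $\Phi_Y$, so $\alpha\cdot\beta<0$. Also $\alpha\cdot\beta>-1$, since $w^{-1}$ makes both roots negative. By Lemma~\ref{lem:ramsey}, $\pi(w)$ has length at most $\kappa$.
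\end{proof}

\begin{lem}\label{lem:path}
Let $V$ be stable, and let $d_0,\dots,d_{k+1}$ be a path in $\Gamma$ whose endpoints lie in $V$ and whose other vertices do not. Put
$$Y_0=\{d_0\},\qquad Y_m=(V\cap\{d_m\}^\perp)_\infty\quad(1\leq m\leq k),\qquad Y_{k+1}=\{d_{k+1}\}.$$
Then for $0\leq i\leq l<j\leq k+1$, the sets $Y_i\cup\dots\cup Y_l$ and $Y_{l+1}\cup\dots\cup Y_j$ form a stable pair in $V$.
\end{lem}

\begin{proof}
Let $\phi\in\cA$ preserve $P$. In this proof, ``bounded'' means bounded independently of $\phi$. Put $r_m=\phi(d_m)$ and $L_m=\phi(W_{Y_m})$. For $0\leq m\leq k$ the reflections $r_m$ and $r_{m+1}$ cross. By (W1) and (W2) we can choose $x_m\in P$ at bounded distance from both $\pi(M_{r_m})$ and $\pi(M_{r_{m+1}})$.

Say that a subgroup of $P$ is \emph{based at} $x$ if it is generated by elements that move $x$ a bounded distance. The reflection $r_0\in P$ moves each point of $\pi(M_{r_0})$ by at most $1$, so $L_0$ is based at $x_0$. Likewise $L_{k+1}$ is based at $x_k$. For $1\leq m\leq k$ we have $L_m=Z_P(r_m)_\infty$. By Lemma~\ref{lem:projection}, the points $x_{m-1}$ and $x_m$ lie at bounded distance from a single $L_m$-orbit of the form $pW_{Y_\infty}$. Hence $L_m$ is based at both points, and there is $g_m\in L_m$ with $d(x_{m-1},g_mx_m)$ bounded.

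If a subgroup $L$ is based at $x_m$, it follows that
$$\langle L_m,L\rangle=\langle L_m,g_mLg_m^{-1}\rangle$$
is based at $x_{m-1}$. By induction, $\langle L_{l+1},\dots,L_j\rangle$ is based at $x_l$. By symmetry, so is $\langle L_i,\dots,L_l\rangle$. After conjugating by $x_l^{-1}$, both groups are generated by subsets of a fixed finite ball in $P$, which leaves finitely many possibilities for the pair.
\end{proof}

\subsection{Extending the decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $V$ is a clique of $\Gamma$ then (1) holds. Otherwise take $\cE$, $\Delta$, the decomposition, and its tree $T$ from Proposition~\ref{prop:tree}.

\Case{1} Some proper stable subset $Y\subset V$ is not in $\cE$.

Then $\Delta(\cE\cup\{Y\})$ is complete, which gives the first assertion of (1). Number the vertices so that $v_1$ and $v_2$ are adjacent, and let $C=V_1\cap V_2$. Every vertex outside $C$ has a non-neighbour in $\Delta$, so $V=Y\cup C$. We show that $Y$ and $C$ form a stable pair.

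Let $\phi\in\cG_V$. After composing with an inner automorphism, $\phi$ preserves $W_Y$. Let $T_Y$ be the union of the $W_Y$-translates of the fundamental domain spanned by $v_1,\dots,v_n$. It is a subtree, because each element of $Y$ fixes some $v_i$. Choose $a\in V_1\setminus C$ and $b\in V_2\setminus C$. As $\langle a,b\rangle$ is not elliptic, the involutions $\phi(a),\phi(b)\in W_Y$ have disjoint fixed subtrees. Both of these meet $T_Y$, so the segment between them lies in $T_Y$. It also lies in $[\phi v_1,\phi v_2]$, which is fixed by $\phi(W_C)$. By comparing ranks, $\phi(W_C)$ is the stabiliser of an edge of $T_Y$. There are finitely many $W_Y$-orbits of such edges, so (1) holds.

\Case{2} Every proper stable subset of $V$ is in $\cE$, and hence is a clique of $\Delta$.

If $n=2$ then (2) holds, so assume $n\geq3$. We claim that for each component $D$ of $\Gamma\setminus(V\cup V^\perp)$, the neighbours of $D$ in $V$ form a clique of $\Delta$. Granting this, the Helly property puts these neighbours in some $V_i$, and we assign $D$ to one such $i$. Taking $S_i$ to be the union of $V_i$, $V^\perp$ and the components assigned to $i$ gives (3).

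Suppose the claim fails. Then there is a path as in Lemma~\ref{lem:path} that avoids $V^\perp$ and whose endpoints are distinct and not adjacent in $\Delta$. Each $Y_m$ is a proper stable subset of $V$, so is a clique. Choose a minimal interval $[i,j]$ for which $Y_i\cup\dots\cup Y_j$ is not a clique. Then $i<j$, and the cliques
$$U_1=Y_i\cup\dots\cup Y_{j-1},\qquad U_2=Y_j$$
form a stable pair. Their union is stable and not a clique, so it equals $V$. Each of $U_1,U_2$ has at most one element that does not lie in an irreducible subset of it generating an infinite group.

Each leaf of the decomposition contains an element lying in no other vertex set, and such elements from different leaves are not adjacent in $\Delta$. Since $V$ is a union of two cliques, there are only two leaves. We may thus number the vertex sets in order along a path, with $U_1\subseteq V_1$ and $U_2\subseteq V_n$.

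The set $V\setminus V_n\subseteq U_1$ contains an element of $V_1\setminus V_2$ and an element of $V_2\setminus V_3$. So there is an irreducible $J\subseteq U_1$ with $W_J$ infinite and $J\not\subseteq V_n$. Every edge stabiliser of $T$ is conjugate into $W_{V_n}$, so by (C2) the group $W_J$ fixes no edge. Hence $W_{U_1}$ fixes only $v_1$. In the same way, $W_{U_2}$ fixes only $v_n$.

Let $\phi\in\cG_V$ preserve both $W_{U_1}$ and $W_{U_2}$. Such automorphisms represent a finite index subgroup of $O_V$, and they fix $v_1$ and $v_n$. Since $V_2\subseteq U_1\cup U_2$, each element of $\phi(V_2)$ fixes $v_1$ or $v_n$. It also fixes $\phi v_2$, and hence the median of $v_1$, $v_n$ and $\phi v_2$. As $\phi(W_{V_2})$ fixes only one vertex, $\phi v_2$ lies on $[v_1,v_n]$. It is in the orbit of $v_2$, so it equals $v_2$. Thus $\phi$ preserves $W_{V_1\cup V_2}$. This makes $V_1\cup V_2$ a proper stable subset of $V$ that is not a clique, a contradiction.
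\end{proof}

\section{The virtually abelian case}\label{sec:vab}

Our induction carries a property stronger than being virtually abelian. The extra information will be used in Section~\ref{sec:large} to construct large quotients.

\begin{defn}
An automorphism $\phi$ of a group $G$ is \emph{tame} if, for every homomorphism $f$ from $G$ to a torsion group, there is $m\geq1$ with $f\phi^m=f$. A subgroup of $\Out(G)$ is \emph{small} if it is finitely generated, virtually abelian, and consists of classes of tame automorphisms.
\end{defn}

If $f\phi^m=\ad(q)f$, then $f\phi^{ml}=\ad(q^l)f$, which is $f$ for some $l\geq1$. So tameness depends only on the outer class. An automorphism with a tame power is tame, and hence smallness passes to subgroups and to finite index overgroups. In particular, finite subgroups of $\Out(G)$ are small. If $\phi$ preserves two subgroups that generate $G$, and is tame on each, then $\phi$ is tame.

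We give two criteria for smallness.

\begin{prop}\label{prop:covered}
Suppose $V$ is stable and satisfies Theorem~\ref{thm:structure}(1), and that $O_U$ is small for every proper stable $U\subset V$.

Then $O_V$ is small. If all these groups $O_U$ are finite, then so is $O_V$.
\end{prop}

The second criterion concerns amalgams, and follows the usual analysis by vertex groups and twists \cite{Lev}.

\begin{defn}\label{defn:adapted}
Let $R=A\ast_HB$ be the splitting of a Coxeter group given by a separation. A subgroup $\cD\leq\Aut(R)$ is \emph{adapted} to the splitting if it preserves $A$, $B$ and the set of reflections of $H$, contains $\ad(H)$, and has small image in both $\Out(A)$ and $\Out(B)$.

We write $\cK(\cD)$ for the group of pairs $(z,z')\in Z_A(H)\times Z_B(H)$ such that some element of $\cD$ restricts to $\ad(z)$ on $A$ and to $\ad(z')$ on $B$.
\end{defn}

\begin{prop}\label{prop:amalgam small}
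Suppose $\cD$ is adapted to $R=A\ast_HB$, and $\cK(\cD)$ is virtually abelian.

Then the image of $\cD$ in $\Out(R)$ is small. If $\cK(\cD)$ and the images of $\cD$ in $\Out(A)$ and $\Out(B)$ are finite, then so is its image in $\Out(R)$.
\end{prop}

\subsection{Sets covered by stable subsets}

\begin{proof}[Proof of Proposition~\ref{prop:covered}]
Let $P=W_V$, and let $U\subset V$ be proper and stable. Each element of $\cG_V/\Inn(P)$ has a representative preserving $W_U$. This is unique up to $\ad(N_P(W_U))$, which has finite image in $\Out(W_U)$ by (C3). Restriction therefore defines a homomorphism from $\cG_V/\Inn(P)$ to a quotient of a subgroup of $O_U$. An element in the kernel of all these homomorphisms agrees with an inner automorphism on $\langle s,t\rangle$ for all $s,t\in V$. By Lemma~\ref{lem:pairs} there are finitely many such elements. So $O_V$ is finitely generated and virtually abelian, and it is finite if all the $O_U$ are.

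If $V$ is a clique of $\Gamma$, then $O_V$ is finite by Lemma~\ref{lem:pairs}. Otherwise $V$ is the union of a stable pair $U_1,U_2$ of proper subsets. Each element of $O_V$ has a power represented by an automorphism preserving both $W_{U_1}$ and $W_{U_2}$. This automorphism is tame on both, and hence on $P$.
\end{proof}

\subsection{Extensions of virtually abelian groups}
To prove Proposition~\ref{prop:amalgam small} we must rule out groups such as the Heisenberg group. The use of projections to an axis below is suggested by Alibegovi\'c's work on $\Out(F_n)$ \cite{Ali}.

\begin{lem}\label{lem:extension}
Let $Q$ be a Coxeter group and $K\leq\Aut(Q)$. Suppose $L\leq K\cap\Inn(Q)$ is a virtually abelian normal subgroup of $K$, with $K/L$ finitely generated and virtually abelian.

Then $K$ is finitely generated and virtually abelian.
\end{lem}

\begin{proof}
We induct on the rank of $Q$. If its defining graph is complete, then $\Out(Q)$ is finite by Lemma~\ref{lem:pairs}, and the result follows from (C4) as $Z(Q)$ is finite. Otherwise, apply Proposition~\ref{prop:tree} to the whole generating set of $Q$ to obtain a tree $T$. Passing to a finite index subgroup, we may assume that $K$ acts on the vertices of $T$ as in Remark~\ref{rem:action}.

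By (C4), the preimage of $L$ in $Q$ has a characteristic finite index subgroup $\Lambda$ that is free abelian of finite rank. We may replace $L$ by $\ad(\Lambda)$. In particular $K$ is finitely generated and amenable. The elliptic elements of $\Lambda$ form a $K$-invariant subgroup $\Lambda_0$, which fixes a vertex.

We first show that $K/\ad(\Lambda_0)$ is virtually abelian. This is clear if $\Lambda=\Lambda_0$. Otherwise $\Lambda$ acts by translations on a line $\ell\subseteq T$, with kernel $\Lambda_0$. Passing to a subgroup of index at most two, we may assume that $K$ acts trivially on $\Lambda/\Lambda_0\cong\Z$. For $\phi\in K$, $g\in\Lambda$ and a vertex $v\in\ell$, we then have $gv=\phi(g)v$, and so
$$d(\phi(gv),gv)=d(\phi v,v).$$
Thus $\phi$ moves the vertices of $\ell$ a bounded distance.

Identify the vertices of $\ell$ with $\Z$, and let $h$ be the nearest point projection to $\ell$. The point $h(v)$ is the median of $v$ and two distant points of $\ell$, and a bi-Lipschitz map preserves medians up to bounded error. Hence
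$$c_\phi(v)=h(\phi v)-h(v)$$
is a bounded function on the vertices of $T$. Also $c_{\phi\psi}(v)=c_\phi(\psi v)+c_\psi(v)$. Averaging $c_\phi$ with a $K$-invariant mean gives a homomorphism $\chi\colon K\to\R$. For $g\in\Lambda$, its value on $\ad(g)$ is the signed translation length of $g$. So $K/\ad(\Lambda_0)$ embeds in $K/L\times\chi(K)$, and is virtually abelian.

Now let $Q_0$ be the intersection of all vertex stabilisers containing $\Lambda_0$. This is a proper parabolic subgroup of $Q$ that is preserved by $K$. The image $K_0$ of $K$ in $\Aut(Q_0)$, together with the image of $\ad(\Lambda_0)$, satisfies the hypotheses of the lemma. By induction $K_0$ is virtually abelian. Since $\Lambda_0$ is torsion-free and $Z(Q_0)$ is finite, $K$ embeds in $K/\ad(\Lambda_0)\times K_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amalgam small}]
Every element of $\cD$ is tame on $A$ and on $B$, so is tame.

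The group $\cD$ preserves $H_\infty$ and $H_f$. It therefore preserves $A'=Z_A(H_\infty)$ and $B'=Z_B(H_\infty)$, which are Coxeter groups by (C2). Let $\cD_0$ be the kernel of
$$\cD\to\Out(A)\times\Out(B)\times\Aut(H_f),$$
so that $\cD/\cD_0$ is finitely generated and virtually abelian. An element $\phi\in\cD_0$ restricts to $\ad(g)$ on $A$ and to $\ad(g')$ on $B$, where $g\in A$ and $g'\in B$ normalise $H_\infty$. By (C2) we can write $g=hz$ and $g'=h'z'$, with $h,h'\in H_\infty$, $z\in A'$ and $z'\in B'$. The restrictions agree on $H_\infty$, which has trivial centre, so $h=h'$. As $\phi$ is trivial on $H_f$, we get $(z,z')\in\cK(\cD)$. Thus $\cD_0$ is the product of $\ad(H_\infty)$ and the group of automorphisms given by $\cK(\cD)$. This proves the finiteness statement.

It also shows that the image of $\cD_0$ in $\Aut(A')$ is a virtually abelian group of inner automorphisms. By Lemma~\ref{lem:extension}, the image $K_A$ of $\cD$ in $\Aut(A')$ is finitely generated and virtually abelian. The same holds for its image $K_B$ in $\Aut(B')$. Since $A'$ and $B'$ have finite centres, the map
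$$\cD/\ad(H_\infty)\to\cD/\cD_0\times K_A\times K_B$$
has finite kernel. So $\cD/\ad(H_\infty)$ is finitely generated and virtually abelian, and hence so is the image of $\cD$ in $\Out(R)$.
\end{proof}

\section{The large case}\label{sec:large}

We now give two criteria for largeness. The first plays the role of the FSIL case of \cite{SS}.

\begin{prop}\label{prop:three}
In the setting of Lemma~\ref{lem:star}, suppose at least three of the groups $G_i$ are non-trivial. Let $O\leq\Out(P)$ contain all twists and preserve the conjugacy classes of $H,P_1,\dots,P_n$.

Then $O$ is large.
\end{prop}

The second complements Proposition~\ref{prop:amalgam small}.

\begin{prop}\label{prop:amalgam large}
Suppose $\cD$ is adapted to $R=A\ast_HB$, and $\cK(\cD)$ is not virtually abelian.

Then the image of $\cD$ in $\Out(R)$ is large.
\end{prop}

\subsection{Three free factors}
As in \cite{SS}, we use the theorem of Collins \cite[Corollary 3.2]{Col} that the outer automorphism group of a free product of three finite groups is virtually free. Here the free product is a quotient of $N/H$, rather than of $W$.

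\begin{proof}[Proof of Proposition~\ref{prop:three}]
Say $G_1,G_2,G_3$ are non-trivial. They are finitely generated and residually finite, by (C3) and (C4). So each has a non-trivial finite quotient $\bar G_i$ by a characteristic subgroup.

Each element of $O$ has a representative preserving $H$, unique up to $\ad(N)$. By Lemma~\ref{lem:star}(3), the induced automorphism of $N/H$ sends each $G_i$ to a conjugate. Killing $G_i$ for $i>3$ and passing to the quotients $\bar G_i$, we obtain a homomorphism
$$O\to\Out(\bar G_1\ast\bar G_2\ast\bar G_3).$$
The target is virtually free, so it is enough to show that the image is not virtually cyclic.

Choose non-trivial elements $g_i\in\bar G_i$. By (C3) there is $m\geq1$ such that, for $j=2,3$, the element $(g_1g_j)^m$ lifts to an element of $\langle P_1,P_j\rangle$ centralising $H$. The corresponding twist induces an automorphism $\tau_j$ that conjugates $\bar G_1$ and $\bar G_j$ by $(g_1g_j)^m$ and fixes the third factor. Now $\tau_2$ fixes $g_1g_2$, whereas for $l\neq0$ the element
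$$\tau_3^l(g_1g_2)=(g_1g_3)^{ml}g_1(g_1g_3)^{-ml}g_2$$
is not conjugate to $g_1g_2$. The same holds with $2$ and $3$ exchanged. So the outer classes of $\tau_2$ and $\tau_3$ have infinite order and no non-trivial common power, as required.
\end{proof}

\subsection{Killing powers}
Call a subgroup $L$ of a finitely generated group $G$ \emph{visible} if there are a finite index subgroup $G_0\leq G$ and an epimorphism $\rho$ from $G_0$ to a non-abelian free group $F$ such that $\rho(L\cap G_0)$ has finite index in $F$. The subgroup $G_0$ may be replaced by any of its finite index subgroups, so we can take it to be normal in $G$.

\begin{lem}\label{lem:visible}
A subgroup $L$ of a Coxeter group $A$ is visible unless it is virtually abelian.
\end{lem}

\begin{proof}
Let $F'$ be a non-abelian free subgroup of a finitely generated right-angled Artin group $G$. We first show that some homomorphism from $G$ to a finitely generated virtually free group is injective on a rank two subgroup of $F'$.

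We induct on the number of vertices. Choose a vertex $v$, let $G'$ be generated by the other vertices, and let $G''\leq G'$ be generated by the link of $v$. If the retraction $G\to G'$ is injective on $F'$, we are done by induction. Otherwise its kernel contains two non-commuting elements of $F'$. This kernel is free on the set of cosets $G'/G''$, so that $G=F(G'/G'')\rtimes G'$. The two elements involve finitely many cosets. As $G''$ is a retract of the residually finite group $G'$, it is separable. So there is a finite index normal subgroup $G^*$ of $G'$ such that these cosets remain distinct in $G'/G''G^*$. The map
$$G\to F(G'/G''G^*)\rtimes(G'/G^*)$$
is as required.

By Haglund and Wise \cite{HW}, a finite index subgroup of $A$ embeds in a finitely generated right-angled Artin group. If $L$ is not virtually abelian, it contains $F_2$ by (C4). Hence a finite index subgroup $A_1\leq A$ maps to a finitely generated free group in such a way that the image of $L\cap A_1$ contains a finitely generated non-abelian subgroup $F$. By M.~Hall's theorem, $F$ is a retract of a finite index subgroup of that free group. Composing with the retraction shows that $L$ is visible.
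\end{proof}

We use the following theorem of Lackenby; see also Olshanskii and Osin \cite{OO}.

\begin{thm}[{\cite[Theorem 1.2]{Lac}}]\label{thm:lackenby}
Let $F$ be a finitely generated non-abelian free group and $g_1,\dots,g_r\in F$. Then $F/\langle\langle g_1^n,\dots,g_r^n\rangle\rangle$ is large for all but finitely many $n$.
\end{thm}

The idea of iterating this to produce a torsion quotient is taken from \cite{OO}.

\begin{lem}\label{lem:filling}
Let $A$ be a Coxeter group, and let $\tilde O\leq\Aut(A)$ be the preimage of a small subgroup of $\Out(A)$. Suppose $L\leq A$ is not virtually abelian.

Then $\ad(L)$ is visible in $\tilde O$.
\end{lem}

\begin{proof}
First, suppose that a subgroup is visible in a finitely generated group $G$, and let $g\in G$. We claim that its image is visible in $G/\langle\langle g^m\rangle\rangle$ for some $m\geq1$. Take $\rho\colon G_0\to F$ as in the definition, with $G_0$ normal, and $l\geq1$ with $g^l\in G_0$. The $G$-conjugacy class of $g^l$ is a union of finitely many $G_0$-conjugacy classes, with representatives $g_1,\dots,g_r$. The normal closure of $g^{ln}$ in $G$ is the normal closure of $g_1^n,\dots,g_r^n$ in $G_0$. So $\rho$ induces an epimorphism
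$$G_0/\langle\langle g^{ln}\rangle\rangle\to F/\langle\langle\rho(g_1)^n,\dots,\rho(g_r)^n\rangle\rangle,$$
under which the given subgroup still has finite index image. The target is large for some $n\geq1$, by Theorem~\ref{thm:lackenby}, and the claim follows.

Enumerate the elements of $A$. Starting from Lemma~\ref{lem:visible} and applying the claim to each element in turn, we obtain normal subgroups $N_1\leq N_2\leq\cdots$ of $A$ such that the image of $L$ is visible in every $A/N_i$, and $A/\bigcup_iN_i$ is a torsion group. Let $f_i\colon A\to A/N_i$ and $f\colon A\to A/\bigcup_iN_i$ be the quotient maps.

The automorphisms $\phi\in\tilde O$ for which $f\phi$ is conjugate to $f$ form a subgroup $\tilde O'$ containing $\Inn(A)$. By tameness, it contains a positive power of every element of $\tilde O$. Since $\tilde O/\Inn(A)$ is finitely generated and virtually abelian, $\tilde O'$ has finite index, and so is finitely generated.

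For each $\phi$ in a finite generating set of $\tilde O'$, choose $g_\phi\in A$ with $f\phi=f\ad(g_\phi)$. Evaluating on the generators of $A$ gives finitely many equations, which must already hold in $\bar A=A/N_i$ for some $i$. Then $f_i\phi$ is conjugate to $f_i$ for all $\phi\in\tilde O'$. Taking the conjugating element defines a homomorphism $\tilde O'\to\bar A/Z(\bar A)$, which sends $\ad(g)$ to the class of $f_i(g)$. An epimorphism onto a non-abelian free group kills central elements, so the image of $L$ is visible in $\bar A/Z(\bar A)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amalgam large}]
By symmetry, we may assume that the projection $L$ of $\cK(\cD)$ to $Z_A(H)$ is not virtually abelian. The image of $\cD$ in $\Aut(A)$ contains $\ad(L)$, and its image in $\Out(A)$ is small. By Lemma~\ref{lem:filling}, there are a finite index subgroup $\cD_1\leq\cD$ and a homomorphism $\rho$ from $\cD_1$ to a non-abelian free group $F$, factoring through restriction to $A$, such that the elements of $\cD_1$ restricting into $\ad(L)$ have finite index image in $F$.

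Since $H$ commutes with $L$, the group $\rho(\ad(H)\cap\cD_1)$ centralises a finite index subgroup of $F$, and so is trivial. An element of $R$ normalising both $A$ and $B$ fixes the corresponding edge of the Bass--Serre tree, so $\cD\cap\Inn(R)=\ad(H)$. Thus $\rho$ descends to the image of $\cD_1$ in $\Out(R)$.
\end{proof}

\section{The criterion}\label{sec:criterion}

It remains to compare the groups of the last two sections with the multiplier groups of $\Gamma$. One direction is straightforward.

\begin{prop}\label{prop:sufficient}
If a separation or double separation of $\Gamma$ has a multiplier group that is infinite, then $\Out(W)$ is infinite. If the multiplier group is not virtually abelian, then neither is $\Out(W)$.
\end{prop}

\begin{proof}
Suppose $W=A\ast_HB$, where $A$ and $B$ are Coxeter groups properly containing $H$. For $z\in Z_A(H)$, let $\tau_z$ be $\ad(z)$ on $A$ and the identity on $B$. If $\tau_z=\ad(g)$, then $g$ normalises $A$ and $B$, so $g\in H$. Hence $g\in Z(B)$ and $g^{-1}z\in Z(A)$. The homomorphism $Z_A(H)\to\Out(W)$ given by $z\mapsto\tau_z$ therefore has finite kernel. With (C4), this deals with separations.

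Given a double separation, apply Lemma~\ref{lem:star}. If $G_1,G_2,G_3$ are all non-trivial, then $\Out(W)$ has a large subgroup by Proposition~\ref{prop:three}. Otherwise we may renumber so that $G_3$ is trivial. Then the multiplier group $Z_W(H)$ lies in $A=\langle P_1,P_2\rangle$, and the first paragraph applies with $B=P_3$.
\end{proof}

For the other direction, we must turn automorphisms of $W$ that act as twists on a parabolic subgroup into a separation of the whole graph.

\begin{prop}\label{prop:necessary}
Let $(V_1,V_2)$ be a uniform decomposition of a subset of $S$, and put $A=W_{V_1}$, $B=W_{V_2}$ and $H=A\cap B$. Let $\cK\leq Z_A(H)\times Z_B(H)$. Suppose that for each $(z,z')\in\cK$ some element of $\cA$ restricts to $\ad(z)$ on $A$ and to $\ad(z')$ on $B$.

If $\cK$ is infinite, then some separation of $\Gamma$ has infinite multiplier group. If $\cK$ is not virtually abelian, then some separation has a multiplier group that is not virtually abelian.
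\end{prop}

\subsection{Finding a separation}
Call an element $z\in W$ of infinite order \emph{pure} if $\Pc(z^m)=\Pc(z)$ for all $m\geq1$. Every element of infinite order has a pure power, by (C1). If $z$ is pure and $X_1,\dots,X_r$ are the irreducible components of $\Pc(z)$, then $z=z_1\cdots z_r$ with $z_i\in X_i$. We call the $z_i$ the \emph{components} of $z$. Purity implies that $\Pc(z_i^m)=X_i$ for all $m\geq1$, so each $z_i$ has infinite order.

\begin{lem}\label{lem:component}
In the setting of Proposition~\ref{prop:necessary}, let $(z,z')\in\cK$ with $z$ pure, and let $x$ be a component of $z$.

Then a positive power of $x$ lies in the multiplier group of a separation of $\Gamma$.
\end{lem}

\begin{proof}
Let $X=\Pc(x)\leq A$, and let $E$ be the set of elements of $S$ commuting with a positive power of $x$. As $Z(A)$ is finite, $V_1\not\subseteq E$.

Fix $b\in V_2\setminus V_1$. By Lemma~\ref{lem:projection}, $Z_A(b)\leq H$. If $b\in E$, then $X\leq H$, so $z$ centralises $X$ and $x\in Z(X)$. This is impossible, so $b\notin E$. Let $D$ be the component of $\Gamma\setminus E$ containing $b$, and let $\partial D\subseteq E$ be its set of neighbours. We will show that $D\cap V_1=\emptyset$. Then $(S\setminus D,D\cup\partial D)$ is a separation, and a positive power of $x\in A\leq W_{S\setminus D}$ centralises $W_{\partial D}$, as required.

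Suppose instead that there is a path $b=d_0,\dots,d_k=a$ avoiding $E$, of which only the last vertex lies in $V_1$. Let $\phi\in\cA$ induce $(z,z')$. For even $n>0$, put
$$\psi_n=\ad(z^{-n})\phi^n,\qquad g_n=z^{-n}(z')^n.$$
Then $\psi_n$ is the identity on $A$, and $\psi_n(b)=g_nbg_n^{-1}$. Let $\cT_n$ be the set of reflections in $X$ that separate $x^{-n}$ from every point of $M_a$. Since $1\in M_a$, they all separate $x^{-n}$ from $1$.

\Step{1} The size of $\cT_n$ tends to infinity.

As $a\notin E$, the reflections $x^nax^{-n}$ are pairwise distinct. By (W3), the number of reflections separating $1$ from $x^nM_a$ tends to infinity, and so does the number separating $x^{-n}$ from $M_a$. Write $X=gW_Jg^{-1}$. Every reflection separating $g$ from $x^{-n}g$ lies in $X$. So at most $2d(1,g)$ reflections outside $X$ separate $1$ from $x^{-n}$.

\Step{2} Each $t\in\cT_n$ separates $g_n$ from every point of $M_a$.

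The components of $z$ other than $x$ fix $\alpha_t$, so $t$ does not separate $x^{-n}$ from $z^{-n}$. Suppose $t$ separates $z^{-n}$ from $g_n$. Then $z^ntz^{-n}$ separates $1$ from $(z')^n$, so it lies in $A\cap B=H$. Hence $t$ commutes with $z$, and therefore with $x$. As $n$ is even, $x^n$ fixes $\alpha_t$. This is impossible, because $t$ separates $1$ from $x^{-n}$.

\Step{3} For some $i<k$, infinitely many elements of $\bigcup_n\cT_n$ commute with $d_i$.

Consider the walls of $\psi_n(d_0),\dots,\psi_n(d_k)$. The first contains $g_n$ and the last is $M_a$. By (W1), the distance between consecutive walls is bounded independently of $n$. By Step 2, all but a bounded number of the reflections $t\in\cT_n$ therefore separate two points of the wall of $\psi_n(d_i)$, for some $i<k$. Since $t=\psi_n(t)\in A$ and $d_i\notin A$, such a reflection crosses $\psi_n(d_i)$, and hence crosses $d_i$. Apply Lemma~\ref{lem:ramsey} to the set $V_1$, with $\alpha=\alpha_{d_i}$ and $w=x^{-n}$. It shows that at most $\kappa$ elements of $\cT_n$ cross $d_i$ without commuting with it. The claim now follows from Step 1.

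\Step{4} This vertex $d_i$ commutes with $X$.

A reflection separating $1$ from $x^{-n}$ has the form $x^{-j}tx^j$, where $j\geq0$ and $t$ is one of the finitely many reflections separating $1$ from $x^{-1}$. By Step 3 there is thus a reflection $t\in X$ such that the reflections $t_j=x^{-j}tx^j$ are pairwise distinct, and infinitely many of those with $j\geq0$ commute with $d_i$. So the linear recurrence sequence $j\mapsto\alpha_{d_i}\cdot x^{-j}\alpha_t$ has infinitely many zeros. By the Skolem--Mahler--Lech theorem \cite{Lech}, it vanishes on an infinite arithmetic progression, with difference $m$ say.

Let $X'$ be the smallest parabolic subgroup containing $t_j$ for all $j$ in this progression. It is infinite, and lies in both of the parabolic subgroups $X$ and $Z_A(d_i)$. We have $x^{-m}X'x^m\leq X'$, with equality by (C1). So $x^m$ normalises $X'_\infty$, and (C2) gives
$$X=\Pc(x^m)\leq X'_\infty\times Z_W(X'_\infty).$$
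As $X$ is irreducible and contains $X'_\infty\neq1$, we conclude that $X=X'_\infty\leq Z_A(d_i)$.

In particular $d_i\in E$, contrary to the choice of path.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
By symmetry we may assume that the projection $L$ of $\cK$ to $Z_A(H)$ is infinite, or not virtually abelian, respectively. If $L$ is infinite, it contains a pure element by (C4), and the first statement follows from Lemma~\ref{lem:component}.

For the second, suppose that the multiplier group of every separation is virtually abelian, and choose a finite index abelian subgroup in each. Let $z\in L$ be pure, with components $z_i\in X_i$. By Lemma~\ref{lem:component}, a positive power of $z_i$ lies in one of the chosen subgroups, say $\Lambda_i$. Then $\Lambda_i$ normalises $X_i$, so $X_i\leq\Pc(\Lambda_i)\leq X_i\times Z_W(X_i)$. Thus $X_i$ is an irreducible component of $\Pc(\Lambda_i)$.

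As $z$ varies, there are therefore finitely many possibilities for the set of pairs $\{(X_i,\Lambda_i)\}$. Two pure elements giving the same set have positive powers that commute. But $F_2$ has an infinite subset in which no two elements have commuting positive powers. So $L$ does not contain $F_2$, and is virtually abelian by (C4).
\end{proof}

\subsection{The induction}
Below, a \emph{multiplier group of $\Gamma$} is the multiplier group of any separation or double separation.

\begin{prop}\label{prop:induction}
Let $V$ be stable, and suppose $O_U$ is small for every proper stable $U\subset V$.
\begin{enumerate}[(i)]
\item Either $O_V$ is small, or $O_V$ is large and some multiplier group of $\Gamma$ is not virtually abelian.
\item If all these groups $O_U$ and all multiplier groups of $\Gamma$ are finite, then $O_V$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:structure}. If (1) holds, we are done by Proposition~\ref{prop:covered}. Otherwise we have a uniform decomposition of $V$ with stable vertex and edge sets, and we use the notation of Lemma~\ref{lem:star}. When $n=2$ we take $P_i=W_{V_i}$. When $n\geq3$, the decomposition of $S$ in Theorem~\ref{thm:structure}(3) collapses to a double separation. Up to conjugacy its multiplier group is $Z_W(H\times W_{V^\perp})$, which contains $Z_P(H)$.

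\Case{1} At least three of the $G_i$ are non-trivial.

Here $n\geq3$ and $N/H$ is not virtually abelian. By (C3), neither is $Z_P(H)$. So some multiplier group is not virtually abelian, and we need only show that $O_V$ is large.

The tree $T$ embeds $P$-equivariantly in the Bass--Serre tree of the decomposition of $S$. The fundamental domain of Lemma~\ref{lem:star} is also a fundamental domain for $W$, and each of its edges has $W$-stabiliser $H\times W_{V^\perp}$. So $W$ is a free product of groups $\tilde P_i\geq P_i$ amalgamated along $H\times W_{V^\perp}$. Since $Z_P(H)$ centralises this subgroup, every twist of $P$ extends to a twist of $W$, and so belongs to $\cA_V$. Proposition~\ref{prop:three} now applies to the finite index subgroup of $O_V$ preserving the conjugacy classes of $H,P_1,\dots,P_n$.

\Case{2} At most two of the $G_i$ are non-trivial.

Renumber so that $G_i$ is trivial for $i\geq3$. Then $N\leq R_2$. Let $\cG$ be the stabiliser of $H$ in $\cG_V$, so that $\cG/\ad(N)$ is a finite index subgroup of $O_V$. By Lemma~\ref{lem:star}(3), each $\phi\in\cG$ satisfies $\phi(P_i)=g_iP_ig_i^{-1}$ for some $g_i\in N$. Hence $\cG$ preserves $R_j$ for $j\geq2$, and its image $O_j$ in $\Out(R_j)$ is a quotient of $\cG/\ad(N)$.

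For $1\leq j<n$, let $\cD_j$ consist of the restrictions to $R_{j+1}$ of the elements of $\cG$ that preserve $R_j$ and $P_{j+1}$. We claim that $\cD_j$ maps onto $O_{j+1}$. For $j\geq2$, it is enough to compose $\phi$ with $\ad(g_{j+1}^{-1})$. For $j=1$, first arrange that $g_1=1$. Then $G_1$ and its companion factor $\bar g_2G_2\bar g_2^{-1}$ generate $N/H=G_1\ast G_2$, where $\bar g_2$ is the image of $g_2$. By normal forms in a free product, $\bar g_2\in G_1G_2$. After composing with conjugation by an element of $N_{P_1}(H)$, the automorphism $\phi$ therefore preserves both $P_1$ and $P_2$. This proves the claim.

Each $P_i$ is conjugate in $P$ to the subgroup generated by a proper stable subset of $V$. So $\cD_1$ is adapted to $R_2=P_1\ast_HP_2$, and for $j\geq2$ the group $\cD_j$ is adapted to $R_{j+1}=R_j\ast_HP_{j+1}$ provided $O_j$ is small. Consider $j=1,2,\dots$ in turn. As long as $\cK(\cD_j)$ is virtually abelian, $O_{j+1}$ is small by Proposition~\ref{prop:amalgam small}. If this continues up to $j=n-1$, then $O_n$ is small, and hence so is $O_V$. If it first fails at $j$, then $O_{j+1}$ is large by Proposition~\ref{prop:amalgam large}, and hence so is $O_V$.

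Finally, if some $\cK(\cD_j)$ is infinite, or is not virtually abelian, then the same is true of a multiplier group of $\Gamma$. For $n=2$ this is Proposition~\ref{prop:necessary}, and for $n\geq3$ it holds because $\cK(\cD_j)\leq Z_P(H)\times Z_P(H)$. This proves (i). Under the hypotheses of (ii), each $\cK(\cD_j)$ is finite, and Proposition~\ref{prop:amalgam small} shows in turn that $O_2,\dots,O_n$ are finite.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:finite}]
Recall that $O_S$ has finite index in $\Out(W)$. Suppose $O_S$ is not small, and choose a minimal stable set $V$ for which $O_V$ is not small. By Proposition~\ref{prop:induction}(i), $O_V$ is large and some multiplier group of $\Gamma$ is not virtually abelian. The stabiliser in $O_S$ of the conjugacy class of $W_V$ has finite index. It maps onto the quotient of $O_V$ by the image of $N_W(W_V)$, and that image is finite by (C3). Hence $\Out(W)$ is large.

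In Theorem~\ref{thm:main}, this shows that (2) implies (1) and (3). Clearly (1) implies (2), and (3) implies (2) by Proposition~\ref{prop:sufficient}.

If all multiplier groups of $\Gamma$ are finite, then Proposition~\ref{prop:induction}(ii) and induction on $|V|$ show that $O_V$ is finite for every stable $V$. So $\Out(W)$ is finite. The converse is Proposition~\ref{prop:sufficient}, and Theorem~\ref{thm:finite} follows.
\end{proof}

\section{Automorphism groups}\label{sec:aut}

Smallness of $\Out(W)$ also allows us to carry largeness from $W$ to $\Aut(W)$.

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Suppose first that $W$ is not virtually abelian. We have just shown that either $\Out(W)$ is large or $O_S$ is small. In the first case $\Aut(W)$ is large. In the second, Lemma~\ref{lem:filling} with $A=L=W$ shows that $\cA$ is large, and hence so is $\Aut(W)$. Either way, a finite index subgroup of $\Aut(W)$ maps onto $F_2$, and so onto the infinite dihedral group.

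Now suppose that $W$ is virtually abelian. Its irreducible components are finite or affine \cite{MV}. Each of them is therefore infinite dihedral or has complete defining graph, and so has finite outer automorphism group. As $\cA$ permutes the components, $\Inn(W)\cong W/Z(W)$ has finite index in $\Aut(W)$. Hence $\Aut(W)$ is virtually abelian. If $W$ is infinite, then $\Inn(W)$ maps onto the infinite Coxeter group $W_\infty$.
\end{proof}

\begin{thebibliography}{MNP26}

\bibitem[Ali02]{Ali} E.~Alibegovi\'c, \emph{Translation lengths in $\Out(F_n)$}, Geom. Dedicata \textbf{92} (2002), 87--93.

\bibitem[Bri96]{Brink} B.~Brink, \emph{On centralizers of reflections in Coxeter groups}, Bull. London Math. Soc. \textbf{28} (1996), 465--470.

\bibitem[BH93]{BH93} B.~Brink and R.~B. Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. \textbf{296} (1993), 179--190.

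\bibitem[BH99]{BH99} B.~Brink and R.~B. Howlett, \emph{Normalizers of parabolic subgroups in Coxeter groups}, Invent. Math. \textbf{136} (1999), 323--351.

\bibitem[CP10]{CP} P.-E. Caprace and P.~Przytycki, \emph{Twist-rigid Coxeter groups}, Geom. Topol. \textbf{14} (2010), 2243--2275.

\bibitem[Col88]{Col} D.~J. Collins, \emph{The automorphism group of a free product of finite groups}, Arch. Math. (Basel) \textbf{50} (1988), 385--390.

\bibitem[Dav08]{Davis} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[DW19]{DW} M.~B. Day and R.~D. Wade, \emph{Relative automorphism groups of right-angled Artin groups}, J. Topol. \textbf{12} (2019), 759--798.

\bibitem[Deo82]{Deo} V.~V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra \textbf{10} (1982), 611--630.

\bibitem[Fio26]{Fio} E.~Fioravanti, \emph{The Twist Conjecture and the Isomorphism Problem for Coxeter groups}, arXiv:2608.28348.

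\bibitem[Fu12]{Fu} X.~Fu, \emph{The dominance hierarchy in root systems of Coxeter groups}, J. Algebra \textbf{366} (2012), 187--204.

\bibitem[GV20]{GV} A.~Genevois and O.~Varghese, \emph{Conjugating automorphisms of graph products: Kazhdan's property (T) and SQ-universality}, Bull. Aust. Math. Soc. \textbf{101} (2020).

\bibitem[GPR12]{GPR} M.~Gutierrez, A.~Piggott, and K.~Ruane, \emph{On the automorphisms of a graph product of abelian groups}, Groups Geom. Dyn. \textbf{6} (2012), 125--153.

\bibitem[HW10]{HW} F.~Haglund and D.~T. Wise, \emph{Coxeter groups are virtually special}, Adv. Math. \textbf{224} (2010), 1890--1903.

\bibitem[HRT97]{HRT} R.~B. Howlett, P.~J. Rowley, and D.~E. Taylor, \emph{On outer automorphism groups of Coxeter groups}, Manuscripta Math. \textbf{93} (1997), 499--513.

\bibitem[Kra09]{Kra} D.~Krammer, \emph{The conjugacy problem for Coxeter groups}, Groups Geom. Dyn. \textbf{3} (2009), 71--171.

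\bibitem[Lac07]{Lac} M.~Lackenby, \emph{Adding high powered relations to large groups}, Math. Res. Lett. \textbf{14} (2007), 983--993.

\bibitem[Lec53]{Lech} C.~Lech, \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953), 417--421.

\bibitem[Lev05]{Lev} G.~Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata \textbf{114} (2005), 49--70.

\bibitem[MNP26]{MNP} A.~Mahato, T.~K. Naik, and A.~R. Patro, \emph{Automorphisms of rank four Coxeter groups}, arXiv:2612.13222.

\bibitem[MV00]{MV} G.~A. Margulis and \`E.~B. Vinberg, \emph{Some linear groups virtually having a free quotient}, J. Lie Theory \textbf{10} (2000), 171--180.

\bibitem[MT09]{MT} M.~Mihalik and S.~Tschantz, \emph{Visual decompositions of Coxeter groups}, Groups Geom. Dyn. \textbf{3} (2009), 173--198.

\bibitem[NV02]{NV} G.~A. Noskov and \`E.~B. Vinberg, \emph{Strong Tits alternative for subgroups of Coxeter groups}, J. Lie Theory \textbf{12} (2002), 259--264.

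\bibitem[OO08]{OO} A.~Yu. Olshanskii and D.~V. Osin, \emph{Large groups and their periodic quotients}, Proc. Amer. Math. Soc. \textbf{136} (2008), 753--759.

\bibitem[SS17]{SS} A.~Sale and T.~Susse, \emph{Outer automorphism groups of right-angled Coxeter groups are either large or virtually abelian}, arXiv:1706.07873.

\bibitem[SS19]{SS2} A.~Sale and T.~Susse, \emph{Outer automorphism groups of graph products: subgroups and quotients}, arXiv:1902.01438.

\bibitem[Var20]{Var} O.~Varghese, \emph{Coxeter quotients of the automorphism group of a Coxeter group}, arXiv:2003.04111.

\end{thebibliography}

\end{document}
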